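\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\n}{\nonumber \\}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\allowdisplaybreaks[4]

\begin{document}

\begin{frontmatter}

\title{The second set of exceptional ($X_{\ell}$) Laguerre polynomials
from the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Odake and Sasaki
(Phys. Lett. {\bf B684} (2010) 173) on the second set of shape invariant
deformations of the radial oscillator and their $X_{\ell}$ Laguerre
polynomials. Each polynomial is introduced as the solution of
$P-P'=\xi_{\ell}L_n$, where the right hand side is a product of two
Laguerre polynomials. Two applications of the product rule then give two
linear relations between neighbouring members of the family. The shift
relations, shape invariance, the spectrum and the norms are read off from
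these, and completeness follows from the defining equation. No cubic
identity, partner Hamiltonian or permutability theorem is needed. The limits
from the $X_{\ell}$ Jacobi systems and their mirror images are proved
separately.
\end{abstract}

\begin{keyword}
shape invariance \sep exceptional orthogonal polynomials \sep
radial oscillator
\end{keyword}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{intro}

Bochner's theorem \cite{bochner} admits only the classical orthogonal
polynomials when a second order differential operator is required to have an
eigenpolynomial of every degree. G\'omez-Ullate, Kamran and Milson
\cite{gkm09} found that new complete systems appear once the lowest degree
may be missing, and Quesne \cite{quesne} related their $X_1$ examples to shape
invariant potentials \cite{genden}. Odake and Sasaki \cite{os16} constructed
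$X_{\ell}$ Laguerre and Jacobi polynomials for every $\ell$, the sets L1 and
J1. In \cite{os19} they added a second Laguerre set, L2, whose $\ell=2$ member
had been found by Quesne \cite{quesne2}. Their theorem is that the L2
deformation of the radial oscillator is regular, shape invariant and solved by
explicit polynomials with explicit norms. They obtained it as a limit of the J1
system, whose shape invariance rests on cubic identities of degree $3\ell$
\cite{os18}. A direct verification of the shift relations was given later by
Ho, Odake and Sasaki \cite{hos}.

The simplest proofs known to us use Darboux-Crum transformations. They are due
to G\'omez-Ullate, Kamran and Milson \cite{gkm10} and to Sasaki, Tsujimoto and
Zhedanov \cite{stz}, with a Riccati version by Grandati \cite{grandati}. One
factorises the classical operator by means of a non-normalisable solution,
computes the partner operator and identifies it with the deformed Hamiltonian.
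Shape invariance takes a further argument, in which this transformation is
commuted with the one deleting the groundstate. Completeness is proved in
\cite{gkm12} by describing the span of the polynomials through residue
conditions at the zeros of the denominator of the weight.

In this Letter all these steps are replaced by a calculation with the constant
coefficient operator $D=1-\partial_{\eta}$, which is invertible on
polynomials. We {\em define\/} the $X_{\ell}$ polynomials as $D^{-1}$ of a
product of two Laguerre polynomials, and apply $D$ to two other such products.
This takes the two lines \eqref{prod1} and \eqref{prod2}, and the theorem
follows from them by substitution.

Several ingredients are borrowed. The equation that we take as the definition
is known as a property of the L2 polynomials. It is the inverse Darboux map of
\cite{gkm10}, written out as a lowering relation by G\'omez-Ullate,
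Marcell\'an and Milson \cite{gmm}, who also put the shift relations in the
quotient form used below. The bilinear formula \eqref{bilinear} is in
\cite{hos,gkm10}, and the expansion \eqref{positive} is in \cite{os18}. The
idea of proving completeness with the multiples of $\xi_{\ell}^2$ is taken from
\cite{gkm12}. Our contribution is to start from the lowering relation and to
derive everything else from it through the pair of identities \eqref{key}.

The plan is as follows. Section two lists the classical formulas we need and
defines the L2 system. Section three states and proves the theorem, and then
treats the limits from the Jacobi systems. Section four contains a summary and
some comments.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformed Radial Oscillator}
\label{setting}

We use the normalisations of \cite{os19}. The coordinate is $0<x<\infty$,
polynomials are written in the variable $\eta=x^2$, and a prime means
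$\partial_{\eta}$. A polynomial with a negative degree index is zero. Fix an
integer $\ell\ge1$ and a real $g>-\frac12$, which includes the range $g>0$ of
\cite{os19}, and put
\begin{equation}
  a\eqdef g+\tfrac12>0,\qquad \alpha\eqdef a+\ell,\qquad
  D\eqdef1-\partial_{\eta}.
\end{equation}

\step{Laguerre polynomials.}
For any real $\mu$,
\begin{equation}
  L_k^{(\mu)}(\eta)=\sum_{j=0}^k
  \frac{(\mu+j+1)_{k-j}}{j!\,(k-j)!}\,(-\eta)^j.
  \label{series}
\end{equation}
Comparison of coefficients gives the four classical differentiation formulas
\begin{alignat}{2}
  \partial_{\eta}L_k^{(\mu)}&=-L_{k-1}^{(\mu+1)},&\qquad
  DL_k^{(\mu)}&=L_k^{(\mu+1)},
  \label{up}\\
  (\mu+\eta\partial_{\eta})L_k^{(\mu)}&=(k+\mu)L_k^{(\mu-1)},&\qquad
  (\mu-\eta D)L_{k-1}^{(\mu)}&=kL_k^{(\mu-1)}.
  \label{down}
\end{alignat}
We also use the classical orthogonality relation \cite[\S5.1]{szego}
\begin{equation}
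  \int_0^{\infty}\eta^{\alpha}e^{-\eta}L_m^{(\alpha)}L_n^{(\alpha)}\,d\eta
  =\frac{\Gamma(n+\alpha+1)}{n!}\,\delta_{mn}.
  \label{classical}
\end{equation}

\step{The L2 system.}
The deforming polynomials and the $X_{\ell}$ polynomials ($n=0,1,\ldots$) of
\cite{os19} are
\begin{align}
  \xi_k(\eta;g)&\eqdef L_k^{(-g-k-\frac12)}(\eta),\\
  P_{\ell,n}(\eta;g)&\eqdef
  \Bigl(\xi_{\ell}(\eta;g+1)-\frac{n}{n+a}\,\xi_{\ell-2}(\eta;g+1)\Bigr)
  L_n^{(\alpha-1)}(\eta)
  +\frac{n+\alpha-1}{n+a}\,\xi_{\ell-1}(\eta;g)L_{n-1}^{(\alpha-1)}(\eta).
  \label{OS}
\end{align}
The prepotential, the Hamiltonian and the wavefunctions are
\begin{align}
  &w_{\ell}(x;g)\eqdef-\frac{x^2}{2}+(g+\ell)\log x
  +\log\frac{\xi_{\ell}(\eta;g+1)}{\xi_{\ell}(\eta;g)},
  \label{prepot}\\
  &\mathcal{A}_{\ell}(g)\eqdef\partial_x-\partial_xw_{\ell},\qquad
  \mathcal{A}_{\ell}(g)^{\dagger}\eqdef-\partial_x-\partial_xw_{\ell},\\
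  &\mathcal{H}_{\ell}(g)\eqdef
  \mathcal{A}_{\ell}(g)^{\dagger}\mathcal{A}_{\ell}(g)
  =-\partial_x^2+U_{\ell},\qquad
  U_{\ell}\eqdef(\partial_xw_{\ell})^2+\partial_x^2w_{\ell},
  \label{ham}\\
  &\phi_{\ell,n}(x;g)\eqdef\psi_{\ell}(x;g)P_{\ell,n}(\eta;g),\qquad
  \psi_{\ell}(x;g)\eqdef\frac{x^{g+\ell}e^{-x^2/2}}{\xi_{\ell}(\eta;g)}.
\end{align}
The deformation is regular. Indeed \eqref{series} gives
\begin{equation}
  (-1)^{\ell}\xi_{\ell}(\eta;g)
  =\sum_{j=0}^{\ell}\frac{(a)_{\ell-j}}{j!\,(\ell-j)!}\,\eta^j>0
  \qquad(\eta\ge0).
  \label{positive}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two product formulas \& the $X_{\ell}$ Laguerre polynomials}
\label{main}

\noindent
{\bf Theorem} (Odake and Sasaki \cite{os19}).
{\em The polynomial $P_{\ell,n}$ has degree $\ell+n$, and the following hold.
\begin{itemize}
\item[(i)] Shift relations and eigenvalues:
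\begin{gather}
  \mathcal{A}_{\ell}(g)\phi_{\ell,n}(x;g)=-2\phi_{\ell,n-1}(x;g+1),\qquad
  \mathcal{A}_{\ell}(g)^{\dagger}\phi_{\ell,n-1}(x;g+1)
  =-2n\,\phi_{\ell,n}(x;g),
  \label{shift}\\
  \mathcal{H}_{\ell}(g)\phi_{\ell,n}(x;g)=4n\,\phi_{\ell,n}(x;g).
  \label{eigen}
\end{gather}
\item[(ii)] Shape invariance:
\begin{equation}
  \bigl(\partial_xw_{\ell}(x;g)\bigr)^2-\partial_x^2w_{\ell}(x;g)
  =\bigl(\partial_xw_{\ell}(x;g+1)\bigr)^2+\partial_x^2w_{\ell}(x;g+1)+4.
  \label{shape}
\end{equation}
\item[(iii)] Orthogonality:
\begin{equation}
  \int_0^{\infty}\phi_{\ell,m}(x;g)\phi_{\ell,n}(x;g)\,dx
  =\frac{n+g+\ell+\frac12}{n+g+\frac12}\cdot
  \frac{\Gamma(n+g+\ell+\frac12)}{2\,n!}\,\delta_{mn}.
  \label{norm}
\end{equation}
\item[(iv)] The functions $\phi_{\ell,n}(x;g)$, $n\ge0$, are complete in
$L^2(0,\infty)$.
\end{itemize}}

In particular $\mathcal{H}_{\ell}(g)$ is essentially self-adjoint on the span
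of the $\phi_{\ell,n}$, with the simple spectrum $\{0,4,8,\ldots\}$.

\step{Two product formulas.}
Put
\begin{equation}
  u\eqdef\xi_{\ell}(\eta;g)=L_{\ell}^{(-\alpha)},\qquad
  v\eqdef\xi_{\ell}(\eta;g+1)=L_{\ell}^{(-\alpha-1)},\qquad
  y_n\eqdef L_n^{(\alpha)},\qquad z_n\eqdef L_{n-1}^{(\alpha+1)}.
\end{equation}
For these polynomials the four formulas \eqref{up}, \eqref{down} read
\begin{equation}
  y_n'=-z_n,\qquad Dv=u,\qquad \eta u'=\alpha u-av,\qquad
  \eta Dz_n=(\alpha+1)z_n-ny_n.
  \label{four}
\end{equation}
The operator $D$ preserves the degree and the leading coefficient of a
polynomial, so it is a bijection on polynomials. We may therefore define
polynomials $P_n$ and $Q_n$ by
\begin{equation}
  DP_n=uy_n,\qquad DQ_n=vz_n.
  \label{def}
\end{equation}
Then $\deg P_n=\ell+n$ and $P_0=v$. The shift $g\to g+1$ turns $u$ into $v$ and
$y_{n-1}$ into $z_n$, so {\em $Q_n$ is $P_{n-1}$ at the parameter $g+1$}. We
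prove (i)--(iv) with $P_n$ in the place of $P_{\ell,n}$, and check afterwards
that the two are equal.

The product rule $D(FG)=(DF)G-FG'$ and \eqref{four} give
\begin{align}
  D(v\cdot y_n)&=uy_n+vz_n,
  \label{prod1}\\
  D(z_n\cdot\eta u)&=\bigl((\alpha+1)z_n-ny_n\bigr)u
  -z_n\bigl((\alpha+1)u-av\bigr)=avz_n-nuy_n.
  \label{prod2}
\end{align}
Cancelling $D$, we obtain the two identities on which the proof rests:
\begin{equation}
  \boxed{\ vy_n=P_n+Q_n,\qquad \eta uz_n=aQ_n-nP_n.\ }
  \label{key}
\end{equation}
Elimination of $Q_n$ gives
\begin{equation}
  (n+a)P_n=avy_n-\eta uz_n.
  \label{bilinear}
\end{equation}

\step{Shift relations.}
By the quotient rule and \eqref{four}, every polynomial $F$ satisfies
\begin{equation}
  \Bigl(\frac{F}{v}\Bigr)'=\frac{uF-v\,DF}{v^2},\qquad
  \Bigl(\frac{\eta^{\alpha}e^{-\eta}F}{u}\Bigr)'
  =\rho\,(avF-\eta u\,DF),\qquad
  \rho\eqdef\frac{\eta^{\alpha-1}e^{-\eta}}{u^2}.
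  \label{quot}
\end{equation}
Take $F=P_n$ in the first formula and $F=Q_n$ in the second. By \eqref{def},
the two identities \eqref{key} become
\begin{equation}
  \Bigl(\frac{P_n}{v}\Bigr)'=-\frac{uQ_n}{v^2},\qquad
  \Bigl(\frac{\eta^{\alpha}e^{-\eta}Q_n}{u}\Bigr)'=n\rho\,vP_n.
  \label{shiftpoly}
\end{equation}
These are the shift relations. To see this, write $\psi=\psi_{\ell}(x;g)$ and
$\psi_+=\psi_{\ell}(x;g+1)$, so that
\[
  e^{w_{\ell}}=\psi v,\qquad \psi_+=\frac{x\psi u}{v},\qquad
  \psi^2=x\rho,\qquad e^{w_{\ell}}\psi_+=\frac{\eta^{\alpha}e^{-\eta}}{u}.
\]
Since $\mathcal{A}_{\ell}=e^{w_{\ell}}\partial_xe^{-w_{\ell}}$,
$\mathcal{A}_{\ell}^{\dagger}=-e^{-w_{\ell}}\partial_xe^{w_{\ell}}$ and
$\partial_x=2x\partial_{\eta}$, we get from \eqref{shiftpoly}
\[
  \mathcal{A}_{\ell}(\psi P_n)=-2x\psi v\cdot\frac{uQ_n}{v^2}=-2\psi_+Q_n,
  \qquad
  \mathcal{A}_{\ell}^{\dagger}(\psi_+Q_n)
  =-\frac{2x}{\psi v}\cdot n\rho\,vP_n=-2n\,\psi P_n.
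\]
This is \eqref{shift}, and composing the two relations gives \eqref{eigen}.

\step{Shape invariance.}
Take $n=1$ in \eqref{shift} and compose in the opposite order. The operator
\[
  \mathcal{A}_{\ell}(g)\mathcal{A}_{\ell}(g)^{\dagger}
  =-\partial_x^2+\bigl(\partial_xw_{\ell}(x;g)\bigr)^2
  -\partial_x^2w_{\ell}(x;g)
\]
then has the eigenfunction $\phi_{\ell,0}(x;g+1)=e^{w_{\ell}(x;g+1)}$ with
eigenvalue $4$. Dividing this eigenvalue equation by $e^{w_{\ell}(x;g+1)}$
gives \eqref{shape}.

\step{Orthogonality.}
Take $F=P_my_n$ in the second formula of \eqref{quot}. Here
$DF=uy_my_n+P_mz_n$, so \eqref{bilinear} gives
\begin{equation}
  \Bigl(\frac{\eta^{\alpha}e^{-\eta}P_my_n}{u}\Bigr)'
  =(n+a)\rho P_mP_n-\eta^{\alpha}e^{-\eta}y_my_n.
\end{equation}
The function in brackets vanishes at $0$ and at $\infty$, because $\alpha>0$
and $u$ has no zero on $[0,\infty)$. We integrate, using \eqref{classical} and
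$\psi^2dx=\frac12\rho\,d\eta$, and find
\[
  \int_0^{\infty}\psi^2P_mP_n\,dx
  =\frac{\Gamma(n+\alpha+1)}{2\,n!\,(n+a)}\,\delta_{mn}.
\]
This is \eqref{norm}.

\step{Completeness.}
For any polynomial $p$ we have $D(u^2p)=u\,(uDp-2u'p)$. Expand the bracket as a
finite sum $\sum c_ny_n$. Then $u^2p=\sum c_nP_n$ by \eqref{def}. So if
$f\in L^2(0,\infty)$ is orthogonal to all $\psi P_n$, the function
\[
  G(x)\eqdef f\psi u^2=f(x)\,x^{g+\ell}e^{-x^2/2}u(x^2)
\]
satisfies $\int_0^{\infty}G\,x^{2k}dx=0$ for all $k\ge0$. By the Schwarz
inequality $|G|\cosh tx$ is integrable for every real $t$. Hence
$\int_0^{\infty}G\cos tx\,dx$ may be expanded term by term, and it vanishes
identically. The cosine transform is injective, so $G=0$, and $f=0$ by
\eqref{positive}.

\step{The explicit form.}
It remains to show that $P_{\ell,n}=P_n$. Put $Y=L_n^{(\alpha-1)}$ and
$K=L_{n-1}^{(\alpha)}$. From \eqref{up},
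\[
  y_n=Y+K,\qquad z_n=DK,\qquad \xi_{\ell-1}(\eta;g)=-u',\qquad
  \xi_{\ell-2}(\eta;g+1)=v''=v-u-u',
\]
and from \eqref{down},
\[
  nY=\alpha K-\eta z_n,\qquad
  (n+\alpha-1)L_{n-1}^{(\alpha-1)}=\alpha K+\eta K'=nY+\eta K.
\]
Substituting these in \eqref{OS} and using $\eta u'=\alpha u-av$, we obtain
\begin{align*}
  (n+a)P_{\ell,n}&=(av+nu+nu')Y-u'(nY+\eta K)\\
  &=av(Y+K)+u(nY-\alpha K)=avy_n-\eta uz_n.
\end{align*}
By \eqref{bilinear} this is $(n+a)P_n$. The Theorem is proved. \hfill$\square$

\step{The Jacobi systems and their limits.}
The other assertion of \cite{os19} is that L2 is a limit of J1, and that L1 is
the same limit of the mirror image J2. The proof above does not depend on it.
We derive it from the definitions, by the limiting procedure of \cite{os19},
whose labels we keep. With the first argument of the polynomials suppressed,
the definitions are
\begin{align}
  &\xi_k^{\text{J1}}(g,h)\eqdef P_k^{(-g-k-\frac12,\,h+k-\frac32)},\qquad
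  \xi_k^{\text{J2}}(g,h)\eqdef P_k^{(g+k-\frac32,\,-h-k-\frac12)},\qquad
  J_n\eqdef P_n^{(g+\ell-\frac12,\,h+\ell-\frac12)},\\
  &P_{\ell,n}^{\text{J1}}\eqdef\bigl(\xi_{\ell}^{\text{J1}}(g+1,h+1)
  +c_1\xi_{\ell-1}^{\text{J1}}(g,h+2)
  -c_2\xi_{\ell-2}^{\text{J1}}(g+1,h+3)\bigr)J_n
  +c_3\xi_{\ell-1}^{\text{J1}}(g,h+2)J_{n-1},
  \label{J1}\\
  &P_{\ell,n}^{\text{J2}}\eqdef\bigl(\xi_{\ell}^{\text{J2}}(g+1,h+1)
  -\tilde{c}_1\xi_{\ell-1}^{\text{J2}}(g+2,h)
  -\tilde{c}_2\xi_{\ell-2}^{\text{J2}}(g+3,h+1)\bigr)J_n
  +\tilde{c}_3\xi_{\ell-1}^{\text{J2}}(g+2,h)J_{n-1}.
  \label{J2}
\end{align}
Here $P_k^{(\mu,\nu)}$ is the Jacobi polynomial,
\begin{gather}
  c_1\eqdef\frac{2n(h-g+\ell-1)}{(h-g+2\ell-2)(g+h+2n+2\ell-1)},\qquad
  c_2\eqdef\frac{n(2h+4\ell-3)}{(2g+2n+1)(h-g+2\ell-2)},\n
  c_3\eqdef\frac{(h-g+\ell-1)(2g+2n+2\ell-1)}{(2g+2n+1)(g+h+2n+2\ell-1)},
\end{gather}
and $\tilde{c}_i$ is $c_i$ with $g$ and $h$ exchanged. For $\text{J}=\text{J1}$
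or J2 the potential $U_{\ell}^{\text{J}}$ is formed as in \eqref{ham} from
\begin{equation}
  w_{\ell}^{\text{J}}(x;g,h)\eqdef(g+\ell)\log\sin x+(h+\ell)\log\cos x
  +\log\frac{\xi_{\ell}^{\text{J}}(\cos2x;g+1,h+1)}
  {\xi_{\ell}^{\text{J}}(\cos2x;g,h)}.
\end{equation}
The L2 quantities are those of section \ref{setting}. The L1 system is given by
\eqref{prepot}--\eqref{ham} with
\begin{equation}
  \xi_k^{\text{L1}}(\eta;g)\eqdef L_k^{(g+k-\frac32)}(-\eta),\qquad
  P_{\ell,n}^{\text{L1}}\eqdef\xi_{\ell}^{\text{L1}}(\eta;g+1)L_n^{(\alpha-1)}
  -\xi_{\ell-1}^{\text{L1}}(\eta;g+2)L_{n-1}^{(\alpha-1)}.
  \label{L1}
\end{equation}

\medskip\noindent
{\bf Proposition} (\cite{os19}).
{\em J2 is the mirror image of J1:
\begin{equation}
  w_{\ell}^{\rm J2}(x;g,h)=w_{\ell}^{\rm J1}(\tfrac{\pi}{2}-x;h,g),\qquad
  P_{\ell,n}^{\rm J2}(\eta;g,h)=(-1)^{\ell+n}P_{\ell,n}^{\rm J1}(-\eta;h,g).
  \label{mirror}
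\end{equation}
Let $({\rm J},{\rm L})$ be $({\rm J1},{\rm L2})$ or $({\rm J2},{\rm L1})$, and
put $\theta=x/\sqrt{h}$. As $h\to\infty$ with $g$ fixed,
\begin{alignat}{2}
  \xi_{\ell}^{\rm J}(\cos2\theta;g,h)&\to\xi_{\ell}^{\rm L}(x^2;g),&\qquad
  P_{\ell,n}^{\rm J}(\cos2\theta;g,h)&\to P_{\ell,n}^{\rm L}(x^2;g),
  \label{limpoly}\\
  w_{\ell}^{\rm J}(\theta;g,h)+\tfrac12(g+\ell)\log h
  &\to w_{\ell}^{\rm L}(x;g),&\qquad
  h^{-1}U_{\ell}^{\rm J}(\theta;g,h)&\to U_{\ell}^{\rm L}(x;g),
  \label{limpot}
\end{alignat}
uniformly on compact subsets of $0<x<\infty$.}

\medskip\noindent
{\bf Proof.}
The parity relation $P_k^{(\mu,\nu)}(-\eta)=(-1)^kP_k^{(\nu,\mu)}(\eta)$ gives
$\xi_k^{\text{J2}}(\eta;g,h)=(-1)^k\xi_k^{\text{J1}}(-\eta;h,g)$, and then
\eqref{mirror} term by term. Next compare \eqref{series} with the series
\cite[\S4.21]{szego}
\[
  P_k^{(\mu,\nu)}(\cos2\theta)=\sum_{j=0}^k
  \frac{(\mu+j+1)_{k-j}\,(k+\mu+\nu+1)_j}{j!\,(k-j)!}\,(-\sin^2\theta)^j.
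\]
If $\mu$ is fixed and $\nu=\pm h+\text{const}$, it tends to
$L_k^{(\mu)}(\pm x^2)$, locally uniformly for complex $x$. This gives the limits
of all the $\xi_k^{\text{J}}$ in \eqref{J1}, \eqref{J2}, and
$J_n\to L_n^{(\alpha-1)}$. Moreover
\[
  (c_1,c_2,c_3)\to\Bigl(0,\frac{n}{n+a},\frac{n+\alpha-1}{n+a}\Bigr),\qquad
  (\tilde{c}_1,\tilde{c}_2,\tilde{c}_3)\to(0,0,-1).
\]
So \eqref{J1} tends to \eqref{OS} and \eqref{J2} to \eqref{L1}, which proves
\eqref{limpoly}. Neither $\xi_{\ell}^{\text{L}}$ vanishes for $\eta\ge0$, by
\eqref{positive} for L2 and by the positivity of the coefficients in
\eqref{series} for L1. Also $\sqrt{h}\sin\theta\to x$ and
$(h+\ell)\log\cos\theta\to-x^2/2$. Hence the first limit in \eqref{limpot}
holds uniformly on a complex disc about each $x>0$. It can therefore be
differentiated twice, which gives the second. \hfill$\square$

\medskip
Since $h^{-1}\partial_{\theta}^2=\partial_x^2$, the last limit is that of the
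rescaled Hamiltonians. Note that $h\to\infty$ leaves the range $g>h$ imposed on
J2 in \cite{os19}. This does no harm, because the proof shows that the rescaled
potential is regular on any compact $x$-interval once $h$ is large.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Comments}

The L2 system has been solved from the four first order formulas \eqref{four}
and the classical orthogonality relation. The two identities \eqref{key} are
the forward and backward shift relations with the derivatives eliminated, and
shape invariance is their case $n=1$. The map $y\mapsto D^{-1}(uy)$ agrees with
the Darboux map of \cite{gkm10,stz} up to a factor on each $y_n$. In this form,
however, none of the accompanying theory is required. The deformed potential is
never expanded, no partner operator is computed, and no two transformations
have to be commuted. The span of the polynomials is visibly the set of those
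$P$ for which $u$ divides $DP$, so the zeros of $u$ need not be examined either.

Two closed forms come with the proof. Solving \eqref{def} by quadrature, and
iterating the first identity in \eqref{key}, we get
\begin{align}
  P_{\ell,n}(\eta;g)&=\int_0^{\infty}e^{-t}\,\xi_{\ell}(\eta+t;g)\,
  L_n^{(g+\ell+\frac12)}(\eta+t)\,dt\n
  &=\sum_{k=0}^n(-1)^k\,\xi_{\ell}(\eta;g+k+1)\,
  L_{n-k}^{(g+\ell+k+\frac12)}(\eta).
\end{align}

Finally, the coincidence of L1 and L2 at $\ell=1$, noted in \cite{os19}, is
also a consequence of \eqref{def}. In that case
$\xi_1^{\text{L1}}=a+\eta=-u$, so the Hamiltonians agree. By \eqref{up},
\[
  DP_{1,n}^{\text{L1}}
  =(a+1+\eta)L_n^{(a+1)}-L_n^{(a)}-L_{n-1}^{(a+1)}=-uy_n,
\]
and therefore $P_{1,n}^{\text{L1}}=-P_{1,n}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
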